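\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rS}{\mathrm{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Serre functors without Kostant's problem]
{Serre functors for Lie superalgebras\\ without Kostant's problem}
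\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mazorchuk and Miemietz which
expresses the Serre functor for the parabolic category $\cO$ of a
classical Lie superalgebra through duals of Harish-Chandra bimodules.
The proof consists of a trace pairing and a computation with one cyclic
vector. It uses neither the solution of Kostant's problem for the
superalgebra nor the structure of strongly typical blocks. For
$\mathfrak{gl}(m,n)$ and $\mathfrak{osp}(m,2n)$ it also shows that the
typicality assumption can be omitted.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}\label{s1}

For a semi-simple Lie algebra, the Serre functor of the derived category
$\cO$ was determined in \cite{BBM,MS}. For a Lie superalgebra the global
dimension of $\cO$ is usually infinite, but there is still a Serre
functor on perfect complexes. Mazorchuk and Miemietz \cite{MM} found a
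formula which covers both situations. Let $\g$ be a reductive Lie
algebra or one of
\[
\mathfrak{gl}(m,n),\ \mathfrak{sl}(m,n),\ \mathfrak{osp}(m,2n),\
\mathfrak{psl}(n,n),\ \mathfrak{q}(n),\ \mathfrak{pq}(n),\
\mathfrak{sq}(n),\ \mathfrak{psq}(n),
\]
and put $U=U(\g)$. Write $\cL(M,X)$ for the bimodule of locally finite
linear maps from $M$ to $X$, and $\circledast$ for the locally finite
dual. The remaining terminology is recalled in Section~\ref{s2}. Our aim
is to give a simpler proof of the main result of that paper,
\cite[Theorems~1.1 and~5.9]{MM}.

\begin{theorem}\label{tmain}
Let $\lambda$ be regular, dominant, generic and strongly typical, and
let $V$ be a simple $\h$-module of weight $\lambda$ with
$\Pi V\not\cong V$. Put $\Delta=\Delta^{\p}(V)$ and
$\rS=\cL({}_-,\Delta)^{\circledast}\otimes_U\Delta$.
\begin{enumerate}[$($a$)$]
\item\label{tmain.1} For $M,P\in\cO^{\p}_{\overline{\lambda}}$, where $P$
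is projective, we have
\[
\Hom_{\g}(M,\rS P)\cong\Hom_{\g}(P,M)^*
\]
naturally in $M$ and $P$.
\item\label{tmain.2} The left derived functor of $\rS$ restricts to a
Serre functor on perfect complexes over $\cO^{\p}_{\overline{\lambda}}$.
\end{enumerate}
Moreover, unless $\g$ is $\mathfrak{sl}(n,n)$ or $\mathfrak{psl}(n,n)$,
strong typicality may be replaced by the assumption that $\dim\g_\od$ is
even.
\end{theorem}

The last sentence goes beyond \cite{MM}. The proof given there first
solves Kostant's problem for $\Delta$, that is, it shows that $U$ maps
onto $\cL(\Delta,\Delta)$. This step draws on Gorelik's perfect mates
\cite{Go2}, on Musson's description of primitive ideals \cite{Mu} and on
the equivalences for strongly typical blocks from \cite{Go3,FM}. The
method of \cite{MiSo} then identifies $\cO^{\p}_{\overline{\lambda}}$
with a category of Harish-Chandra bimodules, in which homomorphisms are
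compared with tensor products.

Later papers give other formulae for the Serre functor. Coulembier
\cite[7.3]{Co} uses twisting functors. Closest to the present note is
the work of Chen and Mazorchuk \cite[3.1]{CM}, who treat all
quasi-reductive superalgebras. They replace $\Delta$ by a parabolic
Verma module over $\g_\ev$ and $\otimes_U$ by $\otimes_{U(\g_\ev)}$, and
then follow the last part of the argument of \cite{MM}, starting from an
equivalence due to Chen and Coulembier \cite{CC}. From \cite{CC,CM} we
take the idea that Harish-Chandra theory should be needed only over
$\g_\ev$, but we keep the original functor $\rS$.

Let $\rN$ be the Nakayama functor. We prove Theorem~\ref{tmain} by
constructing isomorphisms
\begin{equation}\label{eqplan}
\cL(P,\Delta)^{\circledast}\otimes_U\Delta\ \cong\
\cL(\Delta,\rN P)\otimes_U\Delta\ \cong\ \rN P.
\end{equation}
The first comes from a trace pairing and holds for any module in place
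of $\Delta$. The second is evaluation. The main point is that its
bijectivity follows directly from the classical statement for $\g_\ev$,
by moving a single element of $U$ across the tensor sign. None of the
results of \cite{Go2,Go3,FM,Mu} is needed, and neither is an equivalence
of categories of $\g$-modules. We do not even use that $\Delta$ is
projective.

Section~\ref{s2} contains the notation and the standard facts which we
use. The two isomorphisms in \eqref{eqplan} are established in
Sections~\ref{s3} and~\ref{s4}, respectively. Section~\ref{s5} gives an
atypical example in which the theorem holds while the intermediate
statements of the original proof fail.

\section{Category $\cO$ and its Nakayama functor}\label{s2}

\subsection{Conventions}\label{s2.1}

We work over $\CC$. Modules are supermodules, $\Pi$ is the parity change
and homomorphisms are even. The spaces $\Hom_{\CC}(M,X)$ and $M^*$
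include maps of both parities. A tilde marks objects attached to
$\g_\ev$; for example, $\tilde U=U(\g_\ev)$. The functors $\Ind$,
$\Coind$ and $\Res$ refer to the inclusion $\tilde U\subset U$. The Lie
algebra $\g_\ev$ is reductive, and it acts semi-simply on $\g_\od$ and
trivially on $\bigwedge^{\mathrm{top}}\g_\od$.

Let $\g=\mathfrak{n}^-\oplus\h\oplus\mathfrak{n}^+$ be a triangular
decomposition, defined by the signs of the eigenvalues of a regular real
element of $\h_\ev$. For $\mathfrak{sl}(n,n)$ and $\mathfrak{psl}(n,n)$
we take instead any decomposition inherited from $\mathfrak{gl}(n,n)$.
Let $\p\supset\h\oplus\mathfrak{n}^+$ be a parabolic subalgebra.

Denote by $\cF$ the category of finite dimensional $\g$-modules which
are semi-simple over $\g_\ev$. Their weights form the group $\Theta$ of
integral weights of $\g_\ev$. For $\lambda\in\h_\ev^*$ put
$\overline{\lambda}=\lambda+\Theta$. The category
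$\cA:=\cO^{\p}_{\overline{\lambda}}$ consists of the finitely generated,
$\h_\ev$-diagonalizable, locally $\p$-finite modules with weights in
$\overline{\lambda}$. It is stable under tensoring with modules from
$\cF$. A module lies in $\cA$ if and only if its restriction lies in the
analogous category $\tilde\cA$ for $\g_\ev$ and $\p_\ev$.

A complex in $\mathcal{D}^-(\cA)$ is \emph{perfect} if it is isomorphic
to a bounded complex of projectives. A \emph{Serre functor} \cite{BK} is
an auto-equivalence $\mathrm{F}$ with natural isomorphisms
$\Hom(X,\mathrm{F}Y)\cong\Hom(Y,X)^*$.

\subsection{The assumptions on $\lambda$}\label{s2.2}

For a simple $\h$-module $V$ of weight $\lambda$, let
$\Delta(V)=U\otimes_{U(\h\oplus\mathfrak{n}^+)}V$, and let
$\Delta^{\p}(V)$ be its largest quotient in $\cA$. Let
$\tilde\Delta=\tilde U/J$ be the Verma module over $\g_\ev$ with highest
weight $\lambda$, where $J$ is the annihilator of the highest weight
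vector. Then $JV=0$ and, by the PBW theorem, $\tilde UV\subset\Delta(V)$
is a direct sum of copies of $\tilde\Delta$ indexed by a basis of $V$.

The weight $\lambda$ is \emph{regular and dominant} if
$\langle\lambda+\rho_\ev,\alpha^\vee\rangle\notin\mathbb{Z}_{\le0}$ for
all positive even roots $\alpha$. This also holds if $\lambda$ is
regular and maximal in its orbit for the dot-action shifted by
$\rho_\ev-\rho_\od$. Indeed, for that action
\[
s_\alpha\cdot\lambda-\lambda=
-\langle\lambda+\rho_\ev,\alpha^\vee\rangle\alpha+
(\rho_\od-s_\alpha\rho_\od),
\]
and the last term is a possibly empty sum of positive roots. Thus both
conventions are covered.

The weight $\lambda$ is \emph{generic} if $\Res\Delta(V)$ decomposes
into Verma modules in such a way that summands with the same central
character have the same highest weight.

An element of $U$ is \emph{anticentral} if it is invariant under the
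action of $\g$ given by $\ad'(x)a=xa-(-1)^{|x|(|a|+1)}ax$. Up to a
scalar, $\ad'(U)1$ contains a unique nonzero anticentral element $T$,
whose parity is that of $\dim\g_\od$, see \cite[Section~3]{Go1}. The
weight $\lambda$ is \emph{strongly typical} if $T\Delta(V)\ne0$.

The hypotheses of Theorem~\ref{tmain} force $\dim\g_\od$ to be even.
Otherwise $\g$ is of type $\mathfrak{q}$, and $T$ is odd and hence
commutes with all of $U$. It then defines a nonzero odd endomorphism of
the weight space $\Delta(V)_\lambda=V$, contrary to
$\Pi V\not\cong V$. \emph{From now on $\dim\g_\od$ is even.}

\subsection{Bimodules}\label{s2.3}

When a $U$-bimodule is treated as a $\g$-module, we mean the adjoint
action. We denote by $\cL(M,X)\subset\Hom_{\CC}(M,X)$ and
$B^{\circledast}\subset B^*$ the subbimodules of locally
$\g_\ev$-finite elements. The bimodule structure on $B^*$ is given by
\[
(\phi x)(b)=\phi(xb),\qquad
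(x\phi)(b)=(-1)^{|x|(|\phi|+|b|)}\phi(bx)\qquad(x\in\g).
\]

Call a $\g$-module \emph{integrable} if it is a union of submodules from
$\cF$. For $M,X\in\cA$, both $\cL(M,X)$ and $\cL(M,X)^{\circledast}$ are
integrable. This is because $U$ is finite over $\tilde U$, and the
center of $\g_\ev$ acts on $M$ and $X$ diagonalizably with finitely many
eigenvalues. For $E\in\cF$ we have the usual identifications
\begin{gather}
\Hom_{\g}(E,\cL(M,X))\cong\Hom_{\g}(E\otimes M,X)\cong
\Hom_{\g}(M,E^*\otimes X),\label{eqadj}\\
E\otimes\cL(M,X)\cong\cL(M,E\otimes X)\cong\cL(E^*\otimes M,X),
\label{eqtens}
\end{gather}
the latter being isomorphisms of $\g$-modules.

\subsection{Three classical results}\label{s2.4}

We will use the following facts.

\begin{enumerate}[(A)]
\item\label{fA} The functors $\Ind$ and $\Coind$ are isomorphic. This
holds whenever $\dim\g_\od$ is even and $\g_\ev$ acts trivially on
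$\bigwedge^{\mathrm{top}}\g_\od$. It is a consequence of the PBW
theorem, see \cite[Theorem~2.2]{BF} or \cite[3.2.3]{Go1}.
\item\label{fB} The category $\tilde\cA$ is a length category with
finite dimensional morphism spaces. It has enough projectives, enough
injectives and finite global dimension, see \cite{RC,Hu}.
\item\label{fC} If $\lambda$ is regular and dominant and
$X\in\tilde\cO_{\overline{\lambda}}$, then the evaluation map
$\cL(\tilde\Delta,X)\otimes_{\tilde U}\tilde\Delta\to X$ is bijective.
Equivalently, evaluation at the highest weight vector maps
$\cL(\tilde\Delta,X)$ onto $X$ with kernel $\cL(\tilde\Delta,X)J$.
\end{enumerate}
The map in \eqref{fC} is the counit of the Bernstein--Gelfand
equivalence for semi-simple Lie algebras, see \cite[Theorem~5.9]{BG} or
\cite[Kapitel~6]{Ja}. To pass to our reductive $\g_\ev$, decompose $X$
according to parity and to the action of the center.

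\subsection{The Nakayama functor}\label{s2.5}

The next lemma is standard, compare \cite{Ha} and \cite[2.3]{MM}. We
include the argument for completeness.

\begin{lemma}\label{lemnak}
The category $\cA$ has enough projectives and injectives. There is an
equivalence $\rN$ from its projectives to its injectives such that
\begin{equation}\label{eqnak}
\Hom_{\g}(M,\rN P)\cong\Hom_{\g}(P,M)^*
\end{equation}
naturally in $M\in\cA$ and $P$. Applied termwise, $\rN$ gives a Serre
functor on perfect complexes.
\end{lemma}

\begin{proof}
By \eqref{fA}, the exact functors $\Ind$ and $\Res$ are biadjoint. So
$\Ind$ preserves projectives and injectives, and each $M$ is both a
quotient and a submodule of $\Ind\Res M$. By \eqref{fB}, there are
enough projectives and injectives, and $\Ind\Res M$ has finite
projective and injective dimension. If $M$ is projective or injective,
it is a summand of $\Ind\Res M$, so both of its dimensions are finite
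too. Thus a complex is perfect if and only if it is isomorphic to a
bounded complex of injectives.

Let $P$ and $I$ be the projective cover and the injective hull of a
simple module $L$. A functional on $\Hom_{\g}(P,I)$ which is nonzero on
$P\twoheadrightarrow L\hookrightarrow I$ defines a morphism of exact
functors $\Hom_{\g}({}_-,I)\to\Hom_{\g}(P,{}_-)^*$. It is bijective on
simple modules, hence on all modules. The Yoneda lemma now gives $\rN$
and \eqref{eqnak}. Every injective has the form $\rN P$, and applying
\eqref{eqnak} twice shows that $\rN$ is fully faithful.

Therefore $\rN$ induces an auto-equivalence of the category of perfect
complexes. The Serre property follows by applying \eqref{eqnak} to the
terms of the $\Hom$-complexes and taking cohomology in degree zero.
\end{proof}

\section{Duality for Harish-Chandra bimodules}\label{s3}

In this section $\lambda$ is arbitrary.

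\subsection{Invariants and coinvariants}\label{s3.1}

For an integrable module $X$ put $H^0(X)=\Hom_{\g}(\CC,X)$ and
$H_0(X)=(X/\g X)_\ev$. Let $F$ be a direct sum of simple finite
dimensional $\g_\ev$-modules. Frobenius reciprocity and \eqref{fA} give
\begin{equation}\label{eqind}
H_0(\Ind F)\cong(F_\ev)^{\g_\ev}\cong H^0(\Ind F).
\end{equation}
In particular, $H^0(\Ind\CC)$ is a line, spanned by $\omega\otimes1$ for
some even $\omega\in U$. This is the element $v_\emptyset$ of
\cite[3.3]{Go1}. The following lemma is a functorial counterpart of
\cite[Lemma~5.10]{MM}.

\begin{lemma}\label{lemtrace}
There is a natural transformation $\tau:H_0\to H^0$ which is bijective
on all direct summands of the modules $\Ind F$.
\end{lemma}

\begin{proof}
For $x\in X_\ev$ let $x^\natural$ be its $\g_\ev$-invariant component,
and put $\tau(x)=\omega x^\natural$. As $\g\omega\subset U\g_\ev$, this
is a natural map $X_\ev\to H^0(X)$. It clearly kills $\g_\ev X_\ev$. The
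space $\g_\od X_\od$ lies in the image of the action map
$\Ind X_\od\to X$, and $H^0(\Ind X_\od)=0$ by \eqref{eqind}. By
naturality, $\tau$ kills $\g_\od X_\od$ as well, so it is defined on
$H_0(X)$.

By additivity, it suffices to check bijectivity on $\Ind F$ with $F$
simple. By \eqref{eqind}, both spaces vanish unless $F$ is the even
trivial module. In that case both are lines and
$\tau(1\otimes1)=\omega\otimes1\ne0$.
\end{proof}

\subsection{The trace pairing}\label{s3.2}

In the language of module categories, the next statement says that $\rN$
is a relative Serre functor for the action of $\cF$ on $\cA$. For finite
tensor categories, results of this kind can be found in
\cite[Section~4]{FSS} and \cite[Section~4]{Sh}.

\begin{proposition}\label{propdual}
For $M,P\in\cA$, where $P$ is projective, there is an isomorphism of
bimodules $\cL(M,\rN P)\cong\cL(P,M)^{\circledast}$, natural in $P$.
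\end{proposition}

\begin{proof}
Put $X=\cL(P,M)$ and $Q=\Ind\CC$. Then $Q^*\cong Q$ by \eqref{fA}. The
surjection $Q\otimes P\to P$ splits, so $X$ is a direct summand of
\[
\cL(Q\otimes P,M)\cong Q\otimes X\cong\Ind\Res X.
\]
We have $H^0(X)=\Hom_{\g}(P,M)$ and $H_0(X)^*=\Hom_{\g}(X,\CC)$. Hence
\eqref{eqnak} and Lemma~\ref{lemtrace} give an isomorphism
\begin{equation}\label{eqrep}
\Hom_{\g}(M,\rN P)\cong\Hom_{\g}(\cL(P,M),\CC),
\end{equation}
natural in $M$ and $P$. Let $t_P:\cL(P,\rN P)\to\CC$ correspond to the
identity of $\rN P$. By naturality in $M$, the map \eqref{eqrep} is
$f\mapsto t_P(f\circ{}_-)$. We use the same formula to define
\[
\Phi:\cL(M,\rN P)\to\cL(P,M)^*,\qquad\Phi(f)(g)=t_P(f\circ g).
\]
This map is obviously right $U$-linear. It is left $U$-linear because
the invariance of $t_P$ means that $t_P(xb)=(-1)^{|x||b|}t_P(bx)$ for
$x\in\g$. In particular, $\Phi$ takes values in
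$\cL(P,M)^{\circledast}$. For $a:P\to P'$, naturality of \eqref{eqrep}
in $P$ gives $t_{P'}(\rN(a)\circ{}_-)=t_P({}_-\circ a)$, so $\Phi$ is
natural in $P$.

For $E\in\cF$, consider the following square, whose vertical
isomorphisms come from \eqref{eqadj} and \eqref{eqtens}:
\[
\xymatrix@C=4em{
\Hom_{\g}(E,\cL(M,\rN P))\ar[r]^{\Phi\circ{}_-}\ar[d]_{\cong}&
\Hom_{\g}(E,\cL(P,M)^{\circledast})\ar[d]^{\cong}\\
\Hom_{\g}(E\otimes M,\rN P)\ar[r]^-{\eqref{eqrep}}&
\Hom_{\g}(\cL(P,E\otimes M),\CC).}
\]
It commutes, since both paths send $\varphi$ to the functional
$y\otimes g\mapsto t_P(\varphi(y)\circ g)$ on $E\otimes\cL(P,M)$. So the
top arrow is bijective for every $E$. As $\cL(M,\rN P)$ and
$\cL(P,M)^{\circledast}$ are integrable, $\Phi$ is an isomorphism
between them.
\end{proof}

\section{The Serre functor}\label{s4}

In this section $\lambda$ and $V$ are as in Theorem~\ref{tmain}. Fix a
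nonzero homogeneous $v\in V$. It generates $\Delta(V)$.

\subsection{A projector}\label{s4.1}

The two ingredients of the next lemma, a central character of $\g_\ev$
and the action of $U(\h)$ on $V$, also occur in the solutions of
Kostant's problem in \cite[Section~8]{Go2} and \cite[5.5]{MM}. We need
much less from them.

\begin{lemma}\label{lemproj}
There are a decomposition $\Res\Delta(V)=\tilde UV\oplus K$ of
$\g_\ev$-modules and an element $u\in U$ such that $uK=0$, $uV=\CC v$
and $uv=v$.
\end{lemma}

\begin{proof}
As $\Pi V\not\cong V$, the $\h$-module $V$ remains simple when its
grading is forgotten. By Burnside's theorem, some $a\in U(\h)$ acts on
$V$ as a projection onto $\CC v$. It is therefore enough to find
$e\in U$ which acts on $\Delta(V)$ as a $\g_\ev$-linear projection onto
$\tilde UV$. We can then take $K=\ker e$ and $u=ae$.

Let $Y$ be the eigenspace of the center of $\tilde U$ in $\Delta(V)$
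which contains $V$. By genericity and the Chinese remainder theorem,
some central $z\in\tilde U$ projects $\Delta(V)$ onto $Y$, and $Y$ is a
direct sum of copies of one Verma module. That Verma module contains
$\tilde\Delta$, so it equals $\tilde\Delta$ because $\lambda$ is
dominant. Thus $Y=\tilde UY_\lambda$.

If the triangular decomposition is defined by an element of $\h_\ev$,
then $\Delta(V)_\lambda=V$. Hence $Y=\tilde UV$, and $e=z$ works. The
remaining decompositions of $\mathfrak{sl}(n,n)$ and
$\mathfrak{psl}(n,n)$ are treated in Subsection~\ref{s4.4}.
\end{proof}

\subsection{The evaluation map}\label{s4.2}

\begin{proposition}\label{propeval}
For every $X\in\cA$, the evaluation map
$\cL(\Delta,X)\otimes_U\Delta\to X$ is an isomorphism.
\end{proposition}

\begin{proof}
For $E\in\cF$, every homomorphism $\Delta(V)\to E^*\otimes X$ factors
through $\Delta$. So \eqref{eqadj} allows us to identify $\cL(\Delta,X)$
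with $B:=\cL(\Delta(V),X)$. Let $\bar v$ be the image of $v$ in
$\Delta$. Every element of $B\otimes_U\Delta$ has the form
$f\otimes\bar v$, and evaluation sends it to $f(v)$.

Take $K$ and $u$ from Lemma~\ref{lemproj}, and let $B'\subset B$ consist
of the maps vanishing on $K$. As a right $\tilde U$-module,
$B'=\cL(\tilde UV,X)$ is a direct sum of copies of
$\cL(\tilde\Delta,X)$ indexed by a basis of $V$. By \eqref{fC}, the
restriction map
\[
B'\to\Hom_{\CC}(V,X)
\]
is surjective with kernel $B'J$. In particular, evaluation is
surjective.

Suppose that $f(v)=0$. Then $fu$ vanishes on $K$ and on $V$, so
$fu\in B'J$. Since $J\bar v=0$, we obtain
\[
f\otimes\bar v=f\otimes u\bar v=fu\otimes\bar v=0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{tmain}}\label{s4.3}

Proposition~\ref{propdual} for $M=\Delta$ and
Proposition~\ref{propeval} for $X=\rN P$ give the isomorphisms
\eqref{eqplan}, naturally in $P$. So $\rS\cong\rN$ on projectives, and
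claim \eqref{tmain.1} is \eqref{eqnak}.

The functor $\cL({}_-,\Delta)$ is left exact. The functor $\circledast$
is exact here, since short exact sequences of integrable modules split
over $\g_\ev$. Hence $\rS$ is right exact. It sends projectives into
$\cA$, so it preserves $\cA$. On bounded complexes of projectives its
left derived functor is $\rN$ applied termwise, and claim
\eqref{tmain.2} follows from Lemma~\ref{lemnak}.

Outside Subsection~\ref{s4.4}, strong typicality serves only to show
that $\dim\g_\od$ is even. This gives the last assertion. \qed

\begin{remark}
Let $\g$ be a semi-simple Lie algebra and $I$ a primitive ideal
containing the annihilator of $\tilde\Delta$. The same argument proves
claim \eqref{tmain.1} for the category $\cO_I$ of
\cite[Theorem~4.1]{MM}, with $\Delta=\tilde\Delta/I\tilde\Delta$. Indeed,
by the Bernstein--Gelfand equivalence, $\cO_I$ consists of all
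$X\in\cO_{\overline{\lambda}}$ with $\cL(\tilde\Delta,X)I=0$. So it is
closed under direct sums, subquotients and tensoring with modules from
$\cF$, and it inherits enough projectives and injectives from $\cO$.
Moreover, $\Delta$ is the largest quotient of $\tilde\Delta$ in $\cO_I$.
The proof of \eqref{tmain.1} uses nothing else about $\cA$.
\end{remark}

\subsection{Proof of Lemma~\ref{lemproj} for $\mathfrak{sl}(n,n)$ and
$\mathfrak{psl}(n,n)$}\label{s4.4}

Here $\dim V=1$, but a sum of positive roots may vanish on $\h$, so
$\Delta(V)_\lambda$ may be larger than $V$. Let
$\hat\g=\g\oplus\CC d$ be $\mathfrak{gl}(n,n)$ or $\mathfrak{pgl}(n,n)$,
respectively, where $d=\mathrm{diag}(1,\dots,1\,|\,0,\dots,0)$. Make
$\Delta(V)$ a Verma module over $\hat\g$ by setting $dV=0$. The operator
$d$ commutes with $\g_\ev$, is diagonalizable with finitely many
eigenvalues, and satisfies $\Delta(V)_\lambda\cap\ker d=V$. Choose a
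polynomial $p$ such that $p(d)$ projects onto $\ker d$. Then $p(d)z$
projects onto $\tilde UV$. So we only have to show that $d$ acts on
$\Delta(V)$ as an element of $U$.

We have $T=\ad'(\omega)1$, see \cite[3.3]{Go1}. Put
$T'=\ad'(\omega)d\in U(\hat\g)$. As $[d,\g]\subset\g$, we can write
$T'=Td+b$ with $b\in U$. The modules $\Ind\CC$ for $\g$ and for $\hat\g$
coincide, and so do their invariant lines by \eqref{eqind}. Since $1$
and $d$ commute with $\hat\g_\ev$, it follows that $T$ and $T'$ are even
anticentral elements of $U(\hat\g)$. Such elements commute with
$\hat\g_\ev$ and anticommute with $\hat\g_\od$, so they act on a Verma
module as multiples of the parity operator. By strong typicality we may
rescale $\omega$ so that $T^2=1$ on $\Delta(V)$. Then $T'=cT$ on
$\Delta(V)$ for some $c\in\CC$, and $d$ acts as
$T(T'-b)=c-Tb\in U$. \qed

\section{An atypical example for $\mathfrak{gl}(1,1)$}\label{s5}

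Let $\g=\mathfrak{gl}(1,1)$ and $\lambda=0$. This weight is regular,
dominant and generic, but atypical. The module $\Delta$ is
two-dimensional and is neither simple nor projective. The image $A$ of
$U$ in $\cL(\Delta,\Delta)=\End_{\CC}(\Delta)$ is the algebra of
triangular matrices, so Kostant's problem has a negative answer. The
three-dimensional bimodule $A$ is not of the form $\cL(\Delta,X)$, as
the latter has even dimension. Thus the equivalence with Harish-Chandra
bimodules fails as well.

Nevertheless, Theorem~\ref{tmain} applies. Explicitly, $\Delta\cong Ae$,
where $e\in A$ is the projection onto the highest weight space, and
\[
\rS P\cong\Hom_{\CC}(\Delta,P)\otimes_AAe\cong
\Hom_{\CC}(e\Delta,P)\cong P.
\]
This agrees with Proposition~\ref{propdual}, which for $M=\CC$ gives
$\rN P\cong P$.

\end{document}
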